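\documentclass[12pt,fleqn]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\cF}{\mathcal F}
\newcommand{\sub}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}
\newcommand{\er}{\mathbb R}
\newcommand{\wrn}{\mathrm{WRN}}
\newcommand{\wrnb}{\mathrm{WRN(B)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Independent sequences from connectedness]{Independent sequences of clopen sets\\ from connectedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Avil\'es, Mart\'{\i}nez-Cervantes and Plebanek, every $ccc$ compact convex subset of $\er^\kappa$ is a continuous image of a zero-dimensional compact space in which each uncountable family of clopen sets contains an infinite independent sequence. We give a short proof, in which the combinatorial analysis of clopen sets is replaced by the fact that convex sets are connected. We also show that the adequate closure of a $ccc$ compact subset of $2^\kappa$ has no nonmetrizable weakly Radon-Nikod\'ym image, which answers a question of the same authors about Corson compacta.
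\end{abstract}

\maketitle

\section{Introduction}

Weakly Radon-Nikod\'ym ($\wrn$) compacta, as defined by Glasner and Megrelishvili \cite{GM12}, are the topological copies of weak$^*$ compact sets in duals of Banach spaces into which $\ell_1$ does not embed. They can be recognized by a lack of independence. Pairs of disjoint sets $(A_n^0,A_n^1)$, $n\ge1$, are \emph{independent} if $\bigcap_{k\le n}A_k^{e_k}\neq\emptyset$ for all $n$ and all $e_1,\dots,e_n\in\{0,1\}$. Sets, or elements of a Boolean algebra, are called independent when the pairs they form with their complements are. Real functions $g_n$ are called independent when the pairs $(\{g_n<p\},\{g_n>q\})$ are, for some fixed $p<q$. The only facts about $\wrn$ that we need are the following, taken from \cite[Section 2]{Ma17} and \cite[Proposition 3.2]{AMP18} respectively.

\begin{theorem}\label{known}
\begin{enumerate}[(a)]
\item A compact space is $\wrn$ exactly when its points are separated by a family of continuous $[0,1]$-valued functions without infinite independent sequences.
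\item The Stone space of a Boolean algebra is $\wrn$ exactly when the algebra is a countable union of sets without infinite independent sequences.
\end{enumerate}
\end{theorem}

Avil\'es, Mart\'{\i}nez-Cervantes and Plebanek \cite{AMP21} studied two classes lying at the opposite extreme. A compact space $K$ is in $\wrn^\perp$ if all its $\wrn$ continuous images are metrizable. A zero-dimensional compact space $K$ is in $\wrnb^\perp$ if this holds for its zero-dimensional images, that is, if no uncountable algebra of clopen subsets of $K$ has a $\wrn$ Stone space. In view of Theorem \ref{known}(b), to get $K\in\wrnb^\perp$ it is enough to find an infinite independent sequence in every uncountable family of clopen sets.

The central construction of \cite{AMP21}, Theorem 6.2 there, represents an arbitrary $ccc$ compact convex set $L\sub\er^\kappa$ as a continuous image of some $K\in\wrnb^\perp$. As a consequence, the two classes differ even among zero-dimensional spaces. The original proof is the only one we know of. It first replaces a clopen set and its complement by two cylinders which differ in a single coordinate. These are found by minimizing a Hamming distance, and a recursion of length $\omega_1$ makes the distinguished coordinates different for different sets \cite[Lemma 5.1 and Corollary 5.2]{AMP21}. Convexity is then applied to each such coordinate, and a $\Delta$-system is refined so that each of these coordinates avoids the supports of the other cylinders.

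In Section \ref{convex} we prove the theorem without this reduction. We regard $K$ as the closure of a union of subcubes $Q_x$, $x\in L$, of a Cantor cube. The point is that whenever a basic clopen set of $K$ is cut into two nonempty clopen pieces, however complicated, connectedness forces some $Q_x$ to meet both pieces. Inside a subcube, points can be glued together freely, and this gives independence. The map onto $L$ is obtained from its closed graph, so no preimages have to be computed.

The space $K$ itself, and the use of $ccc$ together with a $\Delta$-system, come from \cite{AMP21}. Passing to the convex set determined by the root of a $\Delta$-system is a device that already occurs in Brech and Koszmider \cite[Proposition 2.4]{BK}, who used it to exclude long chains of clopen sets in another zero-dimensional preimage of a convex compactum. A different link between convexity and independence was found by Avil\'es and Plebanek \cite[Theorem 5.1]{AP}.

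The final section is a supplement, not needed for the main proof. The reduction to single coordinates is also used in \cite[Theorem 5.3]{AMP21}, to put adequate closures of $ccc$ compacta in $\wrnb^\perp$. We show that it can be avoided there too, and that these spaces are in fact in $\wrn^\perp$. This solves \cite[Problem 6.1]{AMP21}.

\section{Convex compacta and $\wrnb^\perp$}\label{convex}

Recall that a space is $ccc$ if every disjoint family of its open subsets is countable. If $K\sub 2^I$ is compact, then each clopen $C\sub K$ is a finite union of basic clopen sets. Hence it is \emph{determined} by some finite $s\sub I$: for $f\in K$, whether $f\in C$ depends only on $f|s$. The $\Delta$-system lemma \cite[Chapter II, \S1]{Ku80} says that among $\omega_1$ finite sets $s_\alpha$ one can find uncountably many whose pairwise intersections are all equal to one set $r$, the root. The next fact is standard as well; we include its proof for completeness.

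\begin{lemma}\label{centered}
If $W_\alpha$, $\alpha<\omega_1$, are nonempty open sets in a $ccc$ space, then there are $\alpha_1<\alpha_2<\dots$ such that $\bigcap_{k\le n}W_{\alpha_k}\neq\emptyset$ for every $n$.
\end{lemma}

\begin{proof}
The closures of the sets $T_\beta=\bigcup_{\alpha\ge\beta}W_\alpha$ decrease. They are constant from some $\alpha_1$ on, since otherwise we would obtain uncountably many disjoint nonempty open sets of the form $T_\beta\sm\overline{T_\gamma}$. Thus every nonempty open subset of $W_{\alpha_1}$ meets $W_\alpha$ for arbitrarily large $\alpha$, and we can choose $\alpha_2,\alpha_3,\dots$ one after another.
\end{proof}

\begin{theorem}[{\cite[Theorem 6.2]{AMP21}}]\label{main}
For every $ccc$ compact convex set $L\sub\er^\kappa$ there is a zero-dimensional compact space $K\in\wrnb^\perp$ which maps continuously onto $L$.
\end{theorem}

\begin{proof}
Let $I$ be the set of triples $i=(\xi,p,q)$, where $\xi<\kappa$ and $p<q$ are rational. For each of them, $L$ is covered by the two relatively open convex sets
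\[U_i^0=\{x\in L: x(\xi)<q\},\qquad U_i^1=\{x\in L: x(\xi)>p\}.\]
So to every $x\in L$ there corresponds a nonempty subcube of $2^I$,
\[Q_x=\prod_{i\in I}\big\{e\in\{0,1\}: x\in U_i^e\big\}.\]
Let $K$ be the closure of $\bigcup_{x\in L}Q_x$ in $2^I$.
\medskip

\noindent{\sc Claim 1.} $K$ maps continuously onto $L$.
\medskip

The set
\[G=\big\{(f,x)\in K\times L: x\in\overline{U_i^{f(i)}}\mbox{ for all }i\in I\big\}\]
is compact and contains every $Q_x\times\{x\}$, so it projects onto $L$ and onto $K$. The projection onto $K$ is one-to-one: if $x(\xi)<p<q<y(\xi)$ and $i=(\xi,p,q)$, then neither $\overline{U_i^0}$ nor $\overline{U_i^1}$ contains both $x$ and $y$. Hence $K$ is homeomorphic to $G$, and the claim follows.
\medskip

\noindent{\sc Claim 2.} Any distinct clopen sets $C_\alpha\sub K$, $\alpha<\omega_1$, include an infinite independent sequence.
\medskip

For $A\sub K$ put $A^*=\{x\in L: Q_x\cap A\neq\emptyset\}$. For a basic clopen set $[\sigma]=\{f\in K: f|r=\sigma\}$, where $r\sub I$ is finite and $\sigma\in 2^r$, the set
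\[ [\sigma]^*=\{x\in L: x\in U_i^{\sigma(i)}\mbox{ for all }i\in r\}\]
is open in $L$ and convex. The operation $*$ preserves unions and $\bigcup_xQ_x$ is dense in $K$, so $A^*$ is open and nonempty whenever $A$ is.

Let $C_\alpha$ be determined by a finite set $s_\alpha$. We may assume that the $s_\alpha$ form a $\Delta$-system with root $r$. The sets $[\sigma]$, $\sigma\in2^r$, partition $K$, and only finitely many $C_\alpha$ are unions of them. Passing again to an uncountable subfamily, we get one $\sigma\in 2^r$ such that
\[A_\alpha^0=[\sigma]\cap C_\alpha\quad\mbox{and}\quad A_\alpha^1=[\sigma]\sm C_\alpha\]
are nonempty for all $\alpha$. The connected set $[\sigma]^*$ is the union of the nonempty open sets $(A_\alpha^0)^*$ and $(A_\alpha^1)^*$. Therefore
\[W_\alpha=(A_\alpha^0)^*\cap(A_\alpha^1)^*\neq\emptyset,\]
and Lemma \ref{centered}, applied to these open sets, gives $\alpha_1<\alpha_2<\dots$

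Fix $e_1,\dots,e_n\in\{0,1\}$. Take $x\in\bigcap_{k\le n}W_{\alpha_k}$, and then $f_k\in Q_x\cap A_{\alpha_k}^{e_k}$ for $k\le n$. The sets $s_{\alpha_k}$ overlap only in $r$, where every $f_k$ equals $\sigma$. Since $Q_x$ is a product, there is $f\in Q_x\sub K$ which agrees with $f_k$ on $s_{\alpha_k}$ for each $k\le n$. As $A_{\alpha_k}^{e_k}$ is determined by $s_{\alpha_k}$, we have $f\in\bigcap_{k\le n}A_{\alpha_k}^{e_k}$. So the sets $C_{\alpha_k}$ are independent. This proves Claim 2, and hence $K\in\wrnb^\perp$.
\end{proof}

To separate the two classes, the theorem is applied in \cite{AMP21} to a space of probability measures on a $\wrn$ compactum, and Banach space theory shows that this space is again $\wrn$. For the classical Helly space everything can be checked directly.

\begin{corollary}[{\cite[Corollary 6.3]{AMP21}}]\label{helly}
Some zero-dimensional compact space belongs to $\wrnb^\perp$ but not to $\wrn^\perp$.
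\end{corollary}

\begin{proof}
Let $L\sub[0,1]^{[0,1]}$ be the compact convex set of all nondecreasing functions. Its piecewise linear members with rational vertices are dense, so $L$ is separable and thus $ccc$. It is not metrizable, because the functions $\frac12\chi_{\{t\}}+\chi_{(t,1]}$ form an uncountable discrete subspace. If $s<t$ and $p<q$, then no $x\in L$ satisfies both $x(s)>q$ and $x(t)<p$. Hence no two coordinate functions are independent, and $L$ is $\wrn$ by Theorem \ref{known}(a). The space $K$ given by Theorem \ref{main} is as required.
\end{proof}

\begin{remark}
The proof of Theorem \ref{main} shows what convexity is needed for.
\begin{enumerate}[(1)]
\item It applies to any $ccc$ compact space $L$ with a family of open covers $\{U_i^0,U_i^1\}$ having two properties: $L$ and all finite intersections of the sets $U_i^e$ are connected (or empty), and for any $x\neq y$ there is $i$ such that neither $\overline{U_i^0}$ nor $\overline{U_i^1}$ contains both points.
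\item Connectedness of $L$ alone is not enough. Let $L$ be the cone, with vertex $v$, over the split interval $S$; it is separable and connected. Suppose that a zero-dimensional compact space $K$ maps onto $L$. Some clopen $D\sub K$ contains the preimage of the base and misses that of $v$. Using the projection $L\sm\{v\}\to S$ we see that $D$, and hence $K$, maps onto $S$. Since $S$ is zero-dimensional, nonmetrizable and $\wrn$ (a chain of clopen sets separates its points), $K\notin\wrnb^\perp$.
\end{enumerate}
\end{remark}

\section{Adequate closures and $\wrn^\perp$}\label{adequate}

In this section points of $2^\kappa$ are treated as subsets of $\kappa$. Following \cite{AMP21}, the \emph{adequate closure} of a compact space $K\sub2^\kappa$ is
\[\widetilde K=\{y: y\sub x\mbox{ for some }x\in K\}.\]
It is compact, being the image of $K\times 2^\kappa$ under intersection, and it is again a union of subcubes. This time the subcubes that meet a given basic clopen set all contain its least element. We can therefore compare the values of a function with its value at that element, and so handle real functions as well as clopen sets. The idea of obtaining independence by deleting coordinates is used in \cite[Theorem 5.3]{AMP21} and, for solid Corson compacta, in \cite[Section 2]{Ma17}.

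\begin{theorem}\label{closure}
The adequate closure of every $ccc$ compact space $K\sub2^\kappa$ is in $\wrn^\perp$.
\end{theorem}

\begin{proof}
Let $\pi$ map $\widetilde K$ continuously onto a nonmetrizable compact space $L$, and let $\cF\sub C(L)$ separate points. By Theorem \ref{known}(a), it suffices to find an infinite independent sequence in $\cF$ or, equivalently, in $\{g\circ\pi: g\in\cF\}$. No countable subfamily of $\cF$ separates points, so $\cF$ is not norm separable. Hence for some $\eps>0$ there are functions $g_\alpha\in\{g\circ\pi: g\in\cF\}$, $\alpha<\omega_1$, at mutual distances greater than $8\eps$.

By the Stone-Weierstrass theorem there are finite sets $s_\alpha\sub\kappa$ and rational-valued functions $h_\alpha$ on $\widetilde K$ such that
\[\|g_\alpha-h_\alpha\|<\eps\quad\mbox{and}\quad h_\alpha(y)=h_\alpha(y\cap s_\alpha)\mbox{ for all }y\in\widetilde K.\]
We may assume that the $s_\alpha$ form a $\Delta$-system with root $r$, and that all $h_\alpha$ agree on the finite set $\{y\in\widetilde K: y\sub r\}$. Then $h(y)=h_\alpha(y\cap r)$ does not depend on $\alpha$. The functions $h_\alpha$ are more than $6\eps$ apart, so for all but at most one $\alpha$ there is $y_\alpha\in\widetilde K$ with $|h_\alpha(y_\alpha)-h(y_\alpha)|>3\eps$. Intersecting with $s_\alpha$ changes neither value, so we take $y_\alpha\sub s_\alpha$. After thinning out once more, and changing the signs of all the functions if necessary, we have a set $m$ and a number $c$ such that, for all $\alpha$,
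\[y_\alpha\cap r=m,\qquad h_\alpha(m)=c,\qquad h_\alpha(y_\alpha)>c+3\eps.\]

Apply Lemma \ref{centered} to the nonempty open sets $W_\alpha=\{x\in K: y_\alpha\sub x\}$. Given $n\ge1$ and $F\sub\{1,\dots,n\}$, the set $y=m\cup\bigcup_{k\in F}y_{\alpha_k}$ is contained in any $x\in\bigcap_{k\le n}W_{\alpha_k}$, so $y\in\widetilde K$. If $k\in F$, then $y\cap s_{\alpha_k}=y_{\alpha_k}$ and $g_{\alpha_k}(y)>c+2\eps$. If $k\notin F$, then $y\cap s_{\alpha_k}=m$ and $g_{\alpha_k}(y)<c+\eps$. Thus the functions $g_{\alpha_k}$ are independent.
\end{proof}

A compact space is \emph{Corson} if it embeds into some $\er^\kappa$ as a set of countably supported points. Problem 6.1 of \cite{AMP21} asks whether, at least consistently, a nonmetrizable space of this kind can be in $\wrn^\perp$.

\begin{corollary}\label{corson}
If Martin's axiom $\mathrm{MA}_{\omega_1}$ fails, then $\wrn^\perp$ contains a nonmetrizable zero-dimensional Corson compactum.
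\end{corollary}

\begin{proof}
By a theorem of Todor\v{c}evi\'c and Veli\v{c}kovi\'c \cite{TV87}, the failure of $\mathrm{MA}_{\omega_1}$ gives a $ccc$ Boolean algebra with distinct nonzero elements $a_\alpha$, $\alpha<\omega_1$, of which every ultrafilter contains only countably many. The map $u\mapsto\{\alpha: a_\alpha\in u\}$ sends the Stone space continuously onto a $ccc$ compact space $K\sub2^{\omega_1}$ consisting of countable sets. Then $\widetilde K$ also consists of countable sets, so it is Corson. It is not metrizable, since it contains the discrete subspace of all singletons. Now apply Theorem \ref{closure}.
\end{proof}

The assumption is necessary: $\wrn^\perp$ consists of $ccc$ spaces, and under $\mathrm{MA}_{\omega_1}$ every $ccc$ Corson compactum is metrizable; see \cite[Sections 3 and 4]{AMP21}.

\end{document}
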